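\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\tdiv}{\widetilde{\diver}\,}
\newcommand{\tcurl}{\widetilde{\curl}\,}
\newcommand{\tp}{\widetilde\partial}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{Total Loss of Regularity and Almost Anomalous Dissipation for Boussinesq Systems in Supercritical Spaces}
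\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-dimensional Boussinesq system on the torus loses all regularity instantaneously, for generic data in every supercritical Besov space $B^\beta_{p,q}$ with $\beta>0$ and $\beta-\frac2p<1$. This includes $H^s$ for $0<s<2$. For the inviscid system, no admissible weak solution and no vanishing viscosity limit has velocity or density in $L^1_tW^{\varepsilon,1}_x$, for any $\varepsilon>0$, on any ball and any time interval $(0,T)$. Even a logarithmic modulus of continuity in $L^1$ fails. For the fully dissipative system, with the same fixed data and no force, the dissipation of energy and the dissipation of density variance both exceed a negative power of $|\log\nu|$ along a sequence of viscosities $\nu\to0$. Only the density has to be rough, and the fluid may start from rest. The proof constructs exact solutions in which a thin unstable layer breaks into exponentially thin Rayleigh--Taylor fingers.
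\end{abstract}

\section{Introduction}

We study the two-dimensional (2D) Boussinesq system
\begin{align}\label{bous}
\begin{cases}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla P=\rho e_2,\\[1mm]
\partial_t\rho-\nu\Delta\rho+u\cdot\nabla\rho=0,\\[1mm]
\diver u=0,\\[1mm]
u(0)=u_0,\quad\rho(0)=\rho_0,
\end{cases}
\end{align}
on $\T^2=(\mathbb R/2\pi\Z)^2$. The unknowns are the velocity $u$, the pressure $P$ and the buoyancy $\rho$, which is customarily called the density. We write $e_1,e_2$ for the horizontal and vertical unit vectors. System \eqref{bous} describes a fluid set in motion by small variations of density or temperature, and it is a basic model of convection \cite{Majda}. It is called inviscid when $\nu=0$ and fully dissipative when $\nu>0$.

Let $U=(u,\rho)$. An \emph{admissible weak solution} on $[0,T]$ is a distributional solution $U\in C_w([0,T];L^2)$ with $U(0)=U_0$, lying in $L^2(0,T;H^1)$ if $\nu>0$, such that
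\begin{align}\label{energy}
\frac12\|U(t)\|_{L^2}^2+\nu\int_0^t\|\nabla U\|_{L^2}^2
\leq\frac12\|U_0\|_{L^2}^2+\int_0^t\!\!\int_{\T^2}\rho u_2,\qquad 0\le t\le T.
\end{align}
For $\nu>0$ these are the Leray solutions, which exist globally for all $L^2$ data. A \emph{generalized solution} of the inviscid system is either an admissible weak solution with $\nu=0$, or a weak-$*$ limit in $L^\infty(0,T;L^2)$ of Leray solutions with the same datum as $\nu\to0$. Solutions of the second kind always exist.

We denote by $\mathcal X^\beta_{p,q}$ the closure in $B^\beta_{p,q}(\T^2)\cap L^2(\T^2)$ of the pairs $(u_0,\rho_0)$ of trigonometric polynomials with $\diver u_0=0$. For $q<\infty$ it contains every datum in $B^\beta_{p,q}\cap L^2$. We discuss the two regimes in turn.

\textbf{The inviscid case.}
The system is locally well posed in spaces that control the Lipschitz norm of $U$; see \cite{CN,LWZ}. In the Besov scale the threshold is $\beta-\frac2p=1$. At this threshold, Bourgain and Li \cite{BL} proved strong ill-posedness for the Euler equations. For the Boussinesq system, ill-posedness in the Lipschitz class is due to Elgindi and Masmoudi \cite{EM} and to Bianchini, Hientzsch and Iandoli \cite{BHI}. Bianchini and Mart\'inez-Zoroa \cite{BMZ} constructed small $H^2$ perturbations of a stable stratification that leave $H^2$ at once.

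Below the threshold, Luo \cite{Luo} obtained norm inflation for the 3D Euler equations. Li and Yu \cite{LY} and Chen and Xie \cite{CX} obtained it for the Boussinesq system on $\mathbb R^2$. The result of \cite{CX}, which is the starting point of this paper, covers $\dot B^\beta_{p,q}$ for $\beta\neq0$, $p>1$ and $-2<\beta-\frac2p<1$. There the density is sheared by a steady vortex, while the velocity remains small.

Norm inflation concerns a sequence of smooth solutions. It does not say how much regularity survives for a single rough datum. C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} showed that 2D Euler solutions can instantly lose a definite amount of Sobolev regularity. Related results hold for 3D Euler \cite{JMO} and for SQG \cite{CMX}. In these examples the solution keeps some positive regularity, and for 2D Euler this is forced by the transport of vorticity. A loss of all regularity is known for passive scalars advected by a suitably designed field \cite{ACM}.

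Our first result shows that the Boussinesq system typically keeps no positive regularity. For a ball $\cO\subset\T^2$ and $h>0$, set
\[
S_h(f;\cO,T)=\int_0^T\!\!\int_{\cO}|f(t,x+he_1)-f(t,x)|\,dx\,dt .
\]

\begin{theorem}[Total loss of regularity for the inviscid Boussinesq system]\label{thm1}
Let $1\leq p,q\leq\infty$ and $\beta>0$ with $\beta-\frac2p<1$. There exist $N=N(\beta,p)$ and a dense $G_\delta$ set $\mathcal G\subset\mathcal X^\beta_{p,q}$ with the following property. For every $T>0$, every generalized solution $(u,\rho)$ on $[0,T]$ with datum in $\mathcal G$, and every ball $\cO$,
\begin{align}\label{loss}
\limsup_{h\to0}\,|\log h|^{N}S_h(f;\cO,T)=\infty
\qquad\text{for }f=u_2\text{ and for }f=\rho .
\end{align}
In particular, neither $u$ nor $\rho$ belongs to $L^1(0,T;W^{\varepsilon,1}(\cO))$ for any $\varepsilon>0$.
\end{theorem}

\textbf{The fully dissipative case.}
For fixed $\nu>0$, Leray solutions are smooth at positive times, and the norm inflation proved in \cite{CX} takes place in the lower range $\beta-\frac2p<-1$. For more regular data the question is what happens as $\nu\to0$. While the inviscid solution is Lipschitz, the dissipation $\nu\iint|\nabla U|^2$ is $O(\nu)$. In turbulent flow it is expected to stay bounded away from zero.

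Such anomalous dissipation has been proved for passive scalars in designed velocity fields \cite{DEIJ,AV}, and for the 3D Navier--Stokes equations with a force \cite{BDL}. Lower bounds by powers of $\nu$, without force but with data depending on $\nu$, were given in \cite{JY}. Our second result comes within a logarithm of anomalous dissipation, with no force and with one fixed, generic datum.

\begin{theorem}[Almost anomalous dissipation for the fully dissipative Boussinesq system]\label{thm2}
The set $\mathcal G$ in Theorem \ref{thm1} can be chosen so that, in addition, the Leray solutions $(u^\nu,\rho^\nu)$ with a fixed datum in $\mathcal G$ satisfy
\[
\limsup_{\nu\to0}\,|\log\nu|^{2N}\,\nu\int_0^T\!\!\int_{\cO}|\nabla f^\nu|^2\,dx\,dt=\infty
\qquad\text{for }f^\nu=u^\nu\text{ and for }f^\nu=\rho^\nu,
\]
for every $T>0$ and every ball $\cO$.
\end{theorem}

\begin{remark}\label{rem-velocity}
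The proof perturbs only the density. Both theorems therefore remain true if the velocity factor of $\mathcal X^\beta_{p,q}$ is replaced by the divergence-free fields in $H^k$, for any $k\ge0$, or by the single field $u_0=0$. The smooth solutions of Proposition \ref{prop-growth} also give norm inflation of both $u$ and $\rho$, from any of these spaces into any space of positive regularity.
\end{remark}

\begin{remark}
Weak solutions in $C_w([0,T];L^2)\cap L^3(0,T;B^\theta_{3,\infty})$ with $\theta>\frac13$ satisfy \eqref{energy} with equality, by the commutator argument of \cite{CET}. Hence, for $\frac23<s<2$, generic $H^s$ data have no inviscid weak solution at all in $L^\infty(0,T;H^s)$. Theorem \ref{thm1} also shows that, generically, $U^\nu$ is unbounded in $L^2(0,T;H^\varepsilon)$ as $\nu\to0$ for every $\varepsilon>0$. Uniform bounds of this kind are a common hypothesis in the study of inviscid limits \cite{CG}.
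\end{remark}

\begin{remark}
The threshold is sharp: if $\beta-\frac2p>1$, both conclusions fail for small $T$ by the local theory. We do not treat the endpoint $\beta-\frac2p=1$, although Remark \ref{rem-log} comes within a power of a logarithm of it. Our statements are integrated in time from $t=0$ and hold along a sequence of scales. We do not prove that the dissipation stays bounded away from zero.
\end{remark}

\textbf{Idea of the proof.}
Start from a smooth datum. Because the space is supercritical, a small perturbation can contain a thin layer in which $\partial_2\rho=-\sigma^2$ with $\sigma$ large. We add a second perturbation, proportional to $e^{-K}\cos\lambda x_1$, where $\lambda\approx e^{K/4}$. In the layer it generates vertical fingers governed by
\[
\partial_tu_2\approx\rho,\qquad \partial_t\rho\approx\sigma^2u_2 .
\]
At time $t^*=K/\sigma$ the factor $e^{-K}$ has been used up. All parameters except $\lambda$ are powers of $K$, so we obtain an oscillation of frequency $\lambda$ and size $(\log\lambda)^{-C}$.

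The usual scheme, an approximate solution followed by an energy estimate, cannot justify this picture. The fingers are much longer than they are wide, and their shear is $\lambda^{1-o(1)}$, so Gronwall's inequality loses a factor $\exp(\lambda^{1-o(1)})$. We construct an exact solution instead, by a fixed point argument for functions that are analytic in a slow variable and a fast phase. There are three obstacles.

First, the mean flow shifts the phase by a large amount. We remove this effect by using coordinates that move with the unknown mean flow. Second, the fingers advect themselves through a term containing the factor $\lambda$. Incompressibility trades this factor for one slow derivative. Third, the layer is itself unstable, and it must survive $K$ growth times. We make it much wider than it is thick, and show that its own instability then costs only one horizontal derivative, with a small coefficient. Weak--strong stability and Baire's theorem turn these exact solutions into statements about generic data.

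Several ingredients have a history. The fingers are localized versions of the elevator modes of convection \cite{Calz}. Amplification of a fast wave by a steep density gradient underlies the forced blowup constructions \cite{CLM,AB}, and exact oscillatory perturbations of a smooth flow are used for the 3D Euler equations in \cite{OAI}. Lebeau \cite{Lebeau} used analytic geometric optics to prove loss of regularity for supercritical waves. The coupling between phase and mean flow appears in \cite{AM,Cheverry}. Shrinking analytic norms come from the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} and were applied to singular limits in \cite{Grenier}. Lions \cite{Lions} combined weak--strong stability with Baire's theorem.

Section \ref{sec2} contains the preliminaries: the analytic tools are in Subsection \ref{sec21} and the initial data in Subsection \ref{sec22}. Section \ref{sec3} treats the inviscid system. We derive the two-scale equations in Subsection \ref{sec31}, solve them in Subsection \ref{sec32}, measure the oscillation in Subsection \ref{sec33}, and prove Theorem \ref{thm1} in Subsection \ref{sec34}. Section \ref{sec4} adds the viscous terms and proves Theorem \ref{thm2}. The density profile is constructed in Appendix \ref{app}.

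\section{Preliminaries}\label{sec2}

\subsection{Auxiliary Analysis Tools}\label{sec21}

We start with the standard relative energy estimate.

\begin{lemma}[Weak--strong stability]\label{lem-ws}
Let $U$ be an admissible weak solution with viscosity $\nu\geq0$, and let $\bar U$ be a smooth solution with viscosity $\bar\nu\in\{0,\nu\}$. On their common time interval,
\[
\|(U-\bar U)(t)\|_{L^2}^2\leq\Big(\|U_0-\bar U_0\|_{L^2}^2+(\nu-\bar\nu)\int_0^t\|\nabla\bar U\|_{L^2}^2\Big)
\exp\int_0^t\big(1+2\|\nabla\bar U\|_{L^\infty}\big).
\]
The estimate with $\nu=\bar\nu=0$ holds, for almost every $t$, for every generalized solution $U$.
\end{lemma}

\begin{proof}
Put $E=U-\bar U$. Test the equation for $U$ with $\bar U$, and use \eqref{energy} and the equation for $\bar U$. This gives
\begin{align*}
\tfrac12\|E(t)\|_{L^2}^2\leq\tfrac12\|E(0)\|_{L^2}^2+\int_0^t\!\!\int\Big[&(\rho-\bar\rho)(u_2-\bar u_2)-\big((u-\bar u)\cdot\nabla\bar U\big)\cdot E\\
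&-(\nu\nabla U-\bar\nu\nabla\bar U):\nabla E\Big].
\end{align*}
The last term in the bracket is at most $\frac14(\nu-\bar\nu)|\nabla\bar U|^2$, and Gronwall's inequality applies. For vanishing viscosity limits, take $\bar\nu=0$ and use weak lower semicontinuity.
\end{proof}

The construction depends on a large number $K$ and a length $\ell$. We set
\begin{align}\label{param}
t^*=K^{-8},\quad \sigma=K^9,\quad \lambda=\lfloor e^{K/4}\rfloor,\quad
\ell_1=K^{10}\ell,\quad \ell_2=\ell,\quad r_i=\frac{\ell_i}K,
\end{align}
and always assume
\begin{align}\label{range}
\lambda^{-1/4}\leq\ell\leq K^{-12},\qquad 0\leq\nu\leq\lambda^{-2}.
\end{align}
Thus $\sigma t^*=K$, and for each fixed $j$ we have
\begin{align}\label{lam-large}
K^jr_2^{-2}\leq\lambda\qquad\text{when $K$ is large}.
\end{align}
Constants in $\lesssim$ and $O(\cdot)$ are independent of $K$, $\ell$ and $\nu$. Time integrals without limits are over $[0,t^*]$.

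We work with functions $f(t,a,\vartheta)$ of a slow variable $a\in\T^2$ and a phase $\vartheta\in\T$. On such functions $\nabla$ acts in $a$, and $\langle f\rangle$ is the average in $\vartheta$. Define
\[
D=\nabla+\lambda e_1\partial_\vartheta,\qquad \Delta_D=D\cdot D,\qquad f^\sharp(t,a)=f(t,a,\lambda a_1),
\]
so that $\nabla f^\sharp=(Df)^\sharp$. For a Fourier mode $(k,n)\in\Z^2\times\Z$ let
\[
d(k,n)=r_1|k_1|+r_2|k_2|+|n| .
\]
At time $t\in[0,t^*]$ we use the norms
\[
\nn fj=\sum_{k,n}\big(1+d(k,n)\big)^j\,e^{(2-t/t^*)d(k,n)}\,|\widehat f(t,k,n)|,\qquad j=0,1,2,
\]
where $|\cdot|$ is the Euclidean norm for vectors and matrices. On the whole time interval we use
\begin{align*}
\|f\|_{Y_j}&=\sup_t\nn fj+\frac1{t^*}\int\nn f{j+1}\,dt+\nu\int\nn{\Delta_Df}j\,dt,\qquad j=0,1,\\
\|f\|_{\cA}&=\sup_t\nn f1+\frac1{t^*}\int\nn f2\,dt .
\end{align*}
The corresponding Banach spaces consist of functions whose Fourier coefficients are continuous in time. Their elements have bounded derivatives of all orders in $(a,\vartheta)$.

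\begin{lemma}[Products and derivatives]\label{lem-prod}
We have
\begin{align}
\nn{fg}j&\leq\nn fj\nn gj,& \nn{fg}j&\lesssim\nn fj\nn g0+\nn f0\nn gj,\label{prod}\\
\nn{\nabla f}j&\lesssim r_2^{-1}\nn f{j+1},& \nn{\partial_\vartheta f}j+\lambda^{-1}\nn{Df}j&\lesssim\nn f{j+1}.\label{der}
\end{align}
If $f$ and $g$ are independent of $\vartheta$, then
\begin{align}\label{module}
\|fg\|_{\cA}\lesssim\|f\|_\cA\|g\|_\cA,\qquad \|fg\|_{Y_0}\lesssim\|f\|_\cA\|g\|_{Y_0}.
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{prod} follow from the subadditivity of $d$, and \eqref{der} from $r_1^{-1}\leq r_2^{-1}\leq\lambda$. They imply \eqref{module}, except for the viscous part of the $Y_0$ norm. For that part, $|k+k'|^2\le2|k|^2+2|k'|^2$ gives
\[
\nu\nn{\Delta(fg)}0\lesssim\nn f0\,\nu\nn{\Delta g}0+\nu r_2^{-2}\nn f2\nn g0,
\]
and $\nu r_2^{-2}\leq1$.
\end{proof}

The decrease of the exponential weight gains one derivative after integration in time.

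\begin{lemma}[Linear estimate]\label{lem-lin}
Let $c\geq0$ and $(\partial_t+c-\nu\Delta_D)f=g$. Then
\begin{align}\label{lin}
\nn{f(t)}j+\int_0^t\Big(c\nn fj+\frac{\nn f{j+1}-\nn fj}{t^*}+\nu\nn{\Delta_Df}j\Big)
\leq\nn{f(0)}j+\int_0^t\nn gj .
\end{align}
Consequently,
\begin{align}\label{lin2}
\|f\|_{Y_j}\lesssim\nn{f(0)}j+\int\nn gj\,dt,\qquad
\Big\|\int_0^tg\Big\|_\cA\lesssim\int\nn g1\,dt\le t^*\|g\|_{Y_0}.
\end{align}
\end{lemma}

\begin{proof}
Each coefficient satisfies $\partial_t|\widehat f|+(c+\nu|k+\lambda ne_1|^2)|\widehat f|\leq|\widehat g|$. Multiply by the weight, whose logarithmic time derivative is $-d(k,n)/t^*$. Integration in time and summation give \eqref{lin}. The second estimate in \eqref{lin2} is the case $j=1$ of the same computation with no diffusion.
\end{proof}

\subsection{Construction of Initial Data}\label{sec22}

Let $R$ be the Fourier multiplier on $\T^2$ with symbol $k_1^2/|k|^2$, taken to be zero at $k=0$. The next lemma provides the unstable layer. It is proved in Appendix \ref{app}.

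\begin{lemma}\label{lem-layer}
For large $K$ there is a real trigonometric polynomial $\rho_*$ of mean zero such that
\begin{align}\label{layer1}
\nabla\rho_*(0)=-\sigma^2e_2,\qquad
\nn{\nabla\rho_*}2\leq\Big(1+\frac CK\Big)\sigma^2,\qquad
\nn{\partial_1\rho_*}0\lesssim K^{-10}\sigma^2 .
\end{align}
For every $g$ independent of $\vartheta$,
\begin{align}\label{layer2}
\nn{R(g\,\partial_2\rho_*)}0\lesssim K^{-9}\sigma^2\nn g1 .
\end{align}
Moreover, $\|\rho_*\|_{L^\infty}\lesssim\sigma^2\ell$, and $\|\rho_*\|_{W^{j,1}}\lesssim K^{28}\ell^{3-j}$ for $0\le j\le3$.
\end{lemma}

Fix a point $x^*\in\T^2$ and a pair $U^\circ=(u^\circ,\rho^\circ)$ of trigonometric polynomials with $\diver u^\circ=0$. From now on constants may depend on $U^\circ$. We take
\begin{align}\label{data}
u_0=u^\circ,\qquad
\rho_0=\rho^\circ+\rho_*(x-x^*)+\sigma r_2e^{-K}\cos\big(\lambda(x_1-x_1^*)\big).
\end{align}
Note that $\sigma r_2\leq1$ and $e^{-K}\lambda^3\leq e^{-K/4}$. For $0<s<3$, the interpolation inequality $\|f\|_{B^s_{1,1}}\lesssim\|f\|_{L^1}^{1-s/3}\|f\|_{W^{3,1}}^{s/3}$ (see \cite{BCD}) therefore gives
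\begin{align}\label{small}
\|\rho_0-\rho^\circ\|_{B^s_{1,1}}\lesssim K^{28}\ell^{3-s}+e^{-K/4}.
\end{align}
By translation invariance, we take $x^*=0$ when constructing the solution.

\section{The Inviscid Case}\label{sec3}

This section proves Theorem \ref{thm1}. We keep $\nu$ in the equations, since Section \ref{sec4} uses the same scheme.

\subsection{The Two-Scale System}\label{sec31}

Given a vector field $v(t,a)$, set
\[
\xi=\int_0^tv,\qquad X=a+\xi,\qquad
M=\begin{pmatrix}1+\partial_2\xi_2&-\partial_2\xi_1\\-\partial_1\xi_2&1+\partial_1\xi_1\end{pmatrix},\qquad G=MM^{\mathsf T}.
\]
The matrix $M$ is the adjugate of $\nabla X$. Define $\tp_j=\sum_iM_{ij}D_i$, and let $\tn$, $\tdiv$, $\tcurl$, $\tD$ be the usual operators built from $\tp_1,\tp_2$. Since $\sum_i\partial_iM_{ij}=0$,
\begin{align}\label{piola}
\tp_jf=\sum_iD_i(M_{ij}f),\qquad \tdiv f=D\cdot(Mf),\qquad \tD f=D\cdot(GDf).
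\end{align}
We look for a solution of \eqref{bous} of the form
\begin{align}\label{ansatz}
u\circ X=(v+w)^\sharp,\qquad \rho\circ X=(b+z)^\sharp,
\end{align}
where $v,b$ are independent of $\vartheta$ and $\langle w\rangle=0$, $\langle z\rangle=0$.

We need two more operators. Let $\QQ$ be the multiplier that projects the $(k,n)$ coefficient of a vector field orthogonally onto the line spanned by $k+\lambda ne_1$. It is zero when this vector vanishes. Both $\QQ$ and $\PP=I-\QQ$ have norm at most one for $\nn\cdot j$. When $\nn{M-I}1$ is small, define
\[
\QQ_Mf=M^{\mathsf T}g,\qquad g=\sum_{j\geq0}\big(\QQ(I-G)\big)^j\QQ(Mf),\qquad \PP_M=I-\QQ_M .
\]
Then $\QQ g=g$ and $\QQ(Gg)=\QQ(Mf)$. Hence $g^\sharp$ is the gradient of a periodic function, and
\begin{align}\label{proj}
\tdiv\PP_Mf=0,\qquad \nn{(\PP_M-\PP)f}1\lesssim\nn{M-I}1\nn f1 .
\end{align}
These operators commute with $\langle\cdot\rangle$. Next, for $\langle w\rangle=0$, put
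\[
\cN(w,f)=\cN_0-\langle\cN_0\rangle,\qquad
\cN_0=(Mw)\cdot\nabla f-\Big(\partial_\vartheta^{-1}\sum_{i,j}M_{ij}\partial_iw_j\Big)\partial_\vartheta f,
\]
where $\partial_\vartheta^{-1}$ is the primitive of mean zero. This expression does not contain $\lambda$. If $\nn M1\lesssim1$, Lemma \ref{lem-prod} gives
\begin{align}\label{Nest}
\nn{\cN(w,f)}1\lesssim r_2^{-1}\big(\nn w1\nn f2+\nn w2\nn f1\big).
\end{align}
If $\tdiv w=0$, then $\lambda\partial_\vartheta(Mw)_1=-\sum_{i,j}M_{ij}\partial_iw_j$. In that case $\cN_0=w\cdot\tn f$, and so
\begin{align}\label{null}
w\cdot\tn f=\cN(w,f)+\tdiv\langle wf\rangle .
\end{align}

With $\omega=\tcurl v$, the two-scale system is
\begin{align}\label{two}
\begin{cases}
\partial_t\omega-\nu\tD\omega=\tp_1b-\tcurl\tdiv\langle w\otimes w\rangle,\qquad \tdiv v=0,\\[1mm]
\partial_tb-\nu\tD b=-\tdiv\langle wz\rangle,\\[1mm]
\partial_tw-\nu\tD w=\PP_M\big[ze_2-w\cdot\tn v-\cN(w,w)\big]+\QQ_M\big[w\cdot\tn v\big],\\[1mm]
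\partial_tz-\nu\tD z=-w\cdot\tn b-\cN(w,z).
\end{cases}
\end{align}
We prescribe the mean $\int v\,da=\int(u^\circ+t\rho^\circ e_2)\,da$ and the initial values
\begin{align}\label{two-data}
v=u^\circ,\qquad b=\rho^\circ+\rho_*,\qquad w=0,\qquad z=\sigma r_2e^{-K}\cos\vartheta .
\end{align}

\begin{lemma}\label{lem-lift}
Suppose that $(v,b,w,z)$ solves \eqref{two}--\eqref{two-data}, that $\nabla v,\nabla b\in Y_0$ and $w,z\in Y_1$, and that $\|M-I\|_\cA$ is small. Then $X(t)$ is an area preserving diffeomorphism of $\T^2$, and \eqref{ansatz} defines a smooth solution of \eqref{bous} on $[0,t^*]$ with datum \eqref{data}.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. The coordinates.}
We have $\partial_t\det\nabla X=\tdiv v=0$ and $|\nabla X-I|<1$. So $X(t)$ is an area preserving diffeomorphism and $M=(\nabla X)^{-1}$. It follows that $\tp_1$ and $\tp_2$ commute, and that
\begin{align}\label{comm}
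\partial_t\tp_j=\tp_j\partial_t-\sum_l(\tp_jv_l)\tp_l .
\end{align}
If $g\circ X=f^\sharp$, the chain rule gives
\begin{align}\label{chain}
(\partial_jg)\circ X=(\tp_jf)^\sharp,\qquad
(\partial_tg+u\cdot\nabla g)\circ X=(\partial_tf+w\cdot\tn f)^\sharp .
\end{align}
By the equations, $\xi,\omega,b,w,z$ are Lipschitz in time with values in every $C^k$. The same holds for $v$, since $v\circ X^{-1}$ is recovered from its mean and from $\omega\circ X^{-1}$ by the Biot--Savart law.

\medskip
\noindent{\bf Step 2. Incompressibility.}
By \eqref{comm} and $\tdiv v=0$,
\[
\partial_t\tdiv w=\tdiv(\partial_tw-w\cdot\tn v).
\]
The third equation in \eqref{two} and \eqref{proj} then give $(\partial_t-\nu\tD)\tdiv w=0$. By \eqref{piola}, each $\tp_j$ is skew-adjoint on $L^2(\T^2\times\T)$. Since $w(0)=0$, the energy estimate yields $\tdiv w=0$. Hence $\diver u=0$, and \eqref{null} is available.

\medskip
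\noindent{\bf Step 3. The equations.}
Adding the equations for $b$ and $z$ and using \eqref{null} and \eqref{chain}, we obtain the equation for $\rho$. For the velocity,
\[
(\partial_t+w\cdot\tn-\nu\tD)(v+w)-(b+z)e_2=E_1+E_2,
\]
where
\begin{align*}
E_1&=\partial_tv-\nu\tD v+\tdiv\langle w\otimes w\rangle-be_2,\\
E_2&=\QQ_M\big[2w\cdot\tn v+\cN(w,w)-ze_2\big].
\end{align*}
By \eqref{comm} and $\tdiv v=0$ we have $\tcurl\partial_tv=\partial_t\omega$, so $\tcurl E_1=0$. Also $\int E_1\,da=0$, by \eqref{piola}, the prescribed mean of $v$, and $\int b\,da=\int\rho^\circ\,da$. Thus $E_1\circ X^{-1}$ is a gradient. So is $E_2^\sharp\circ X^{-1}$, by the definition of $\QQ_M$. This proves the momentum equation. Smoothness in time follows from \eqref{bous}.
\end{proof}

\subsection{Construction of the Solution}\label{sec32}

We factor out the expected growth by writing
\begin{align}\label{scale}
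b=\rho_*+\tilde b,\qquad w=\epsilon(t)W,\qquad z=\sigma\epsilon(t)Z,\qquad
\epsilon(t)=r_2e^{\sigma(t-t^*)}\leq r_2 .
\end{align}
The unknown is $\cU=(v,\tilde b,W,Z)$, with $\langle W\rangle=0$ and $\langle Z\rangle=0$. The spatial means of $v$ and $\tilde b$ are known and do not enter the equations below, so we work modulo constants in these two components. We use the norm
\[
|\!|\!|\cU|\!|\!|=K^4t^*\|\nabla v\|_{Y_0}+K^7t^*\|\partial_1v_2\|_{Y_0}
+K^{-4}\|\nabla\tilde b\|_{Y_0}+K^{-1}\big(\|W\|_{Y_1}+\|Z\|_{Y_1}\big).
\]
The extra weight on $\partial_1v_2$ expresses that the layer stays nearly horizontal.

Given $\cU$, form $\xi,M,\omega,b,w,z$ as above. Define $\Phi(\cU)=(v',\tilde b',W',Z')$ by solving
\begin{align}
(\partial_t-\nu\Delta)\omega'&=-\partial_1\xi_2\,\partial_2\rho_*+H_\omega+V_\omega,&\omega'(0)&=\curl u^\circ,\label{m1}\\
(\partial_t-\nu\Delta)\tilde b'&=H_b+V_b,&\tilde b'(0)&=\rho^\circ,\label{m2}\\
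(\partial_t+\sigma-\nu\Delta_D)W'&=\sigma\PP(Z'e_2)+H_W+V_W,&W'(0)&=0,\label{m3}\\
(\partial_t+\sigma-\nu\Delta_D)Z'&=-\sigma^{-1}W'\cdot\nabla\rho_*+H_Z+V_Z,&Z'(0)&=\cos\vartheta,\label{m4}
\end{align}
and then
\begin{align}\label{m5}
\curl v'=\omega'-(\tcurl v-\curl v),\qquad \diver v'=-(\tdiv v-\diver v).
\end{align}
The sources are
\begin{align*}
H_\omega&=(1+\partial_2\xi_2)\partial_1\rho_*+\tp_1\tilde b-\tcurl\tdiv\langle w\otimes w\rangle,\\
H_b&=-\tdiv\langle wz\rangle,\\
H_W&=\sigma(\PP_M-\PP)(Ze_2)+(\QQ_M-\PP_M)(W\cdot\tn v)-\epsilon\,\PP_M\cN(W,W),\\
H_Z&=-\sigma^{-1}W\cdot\big((M^{\mathsf T}-I)\nabla\rho_*+\tn\tilde b\big)-\epsilon\,\cN(W,Z).
\end{align*}
The viscous remainders, which vanish when $\nu=0$, are
\begin{align}\label{V}
\begin{aligned}
V_\omega&=\nu(\tD-\Delta)\omega,&V_b&=\nu\tD\rho_*+\nu(\tD-\Delta)\tilde b,\\
V_W&=\nu(\tD-\Delta_D)W,&V_Z&=\nu(\tD-\Delta_D)Z .
\end{aligned}
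\end{align}
By \eqref{piola}, the right-hand sides of \eqref{m1}, \eqref{m2} and \eqref{m5} have zero spatial mean. In particular \eqref{m5} is solvable. At a fixed point, \eqref{m5} says that $\tcurl v=\omega'$ and $\tdiv v=0$. Hence a fixed point of $\Phi$ solves \eqref{two}--\eqref{two-data}.

We first estimate the sources.

\begin{lemma}\label{lem-src}
If $|\!|\!|\cU|\!|\!|\leq1$, then
\begin{align}\label{coef}
\|M-I\|_\cA+\|G-I\|_\cA\lesssim K^{-4},\qquad \|\partial_1\xi_2\|_\cA\lesssim K^{-7},
\end{align}
and
\begin{align}\label{src}
t^*\!\int\nn{H_\omega}0\lesssim K^{-8},\qquad
\int\nn{\nabla H_b}0\lesssim K^3,\qquad
\int\nn{H_W}1+\nn{H_Z}1\lesssim K^{-2}.
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{coef} follow from \eqref{lin2} and \eqref{module}.

\medskip
\noindent{\bf Step 1. The mean equations.}
By \eqref{layer1} and $\sigma t^*=K$,
\[
t^*\!\int\nn{(1+\partial_2\xi_2)\partial_1\rho_*}0\lesssim K^2K^{-10},\qquad
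t^*\!\int\nn{\tp_1\tilde b}0\lesssim(t^*)^2K^4=K^{-12}.
\]
The averages $\langle w\otimes w\rangle$ and $\langle wz\rangle$ are independent of $\vartheta$, so $D$ acts on them as $\nabla$. In the quadratic terms, at most one derivative falls on $M$. The factor $r_2^{-2}$ from the two derivatives is cancelled by $\epsilon^2$. Lemma \ref{lem-prod} gives
\begin{align*}
\nn{\tcurl\tdiv\langle w\otimes w\rangle}0&\lesssim\nn W0\nn W2,\\
\nn{\nabla H_b}0&\lesssim\sigma\big(\nn W0\nn Z2+\nn W2\nn Z0\big).
\end{align*}
The time integrals are $O(t^*K^2)$ and $O(\sigma t^*K^2)$. This proves the first two bounds in \eqref{src}.

\medskip
\noindent{\bf Step 2. The oscillating equations.}
We use $\|W\|_{Y_1}+\|Z\|_{Y_1}\leq K$, together with \eqref{layer1}, \eqref{proj}, \eqref{Nest} and \eqref{coef}:
\begin{align*}
\int\sigma\nn{(\PP_M-\PP)(Ze_2)}1&\lesssim\sigma t^*K^{-4}K=K^{-2},\\
\int\nn{W\cdot\tn v}1&\lesssim K\,t^*\|\nabla v\|_{Y_0}\leq K^{-3},\\
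\int\sigma^{-1}\nn{W\cdot((M^{\mathsf T}-I)\nabla\rho_*+\tn\tilde b)}1&\lesssim\sigma^{-1}Kt^*(K^{-4}\sigma^2+K^4)\lesssim K^{-2},\\
\int\epsilon\big(\nn{\cN(W,W)}1+\nn{\cN(W,Z)}1\big)&\lesssim t^*K^2=K^{-6}.
\end{align*}
Since $\PP_M$ and $\QQ_M$ are bounded for $\nn\cdot1$, the last bound in \eqref{src} follows.
\end{proof}

\begin{prop}\label{prop-fix}
Let $\nu=0$. For large $K$, the map $\Phi$ has a real fixed point with $|\!|\!|\cU|\!|\!|\lesssim K^{-1}$.
\end{prop}

\begin{proof}
Let $|\!|\!|\cU|\!|\!|\leq1$. We show that $|\!|\!|\Phi(\cU)|\!|\!|\lesssim K^{-1}$.

\medskip
\noindent{\bf Step 1. The mean flow.}
By \eqref{layer1}, \eqref{layer2} and \eqref{coef},
\[
t^*\!\int\nn{\partial_1\xi_2\,\partial_2\rho_*}0\lesssim K^2K^{-7}=K^{-5},\qquad
t^*\!\int\nn{R(\partial_1\xi_2\,\partial_2\rho_*)}0\lesssim K^{-14}.
\]
Also $t^*\nn{\curl u^\circ}0\lesssim K^{-8}$. Applying \eqref{lin2} and \eqref{src} to $\omega'$ and to $R\omega'$, we get
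\[
t^*\|\omega'\|_{Y_0}\lesssim K^{-5},\qquad t^*\|R\omega'\|_{Y_0}\lesssim K^{-8}.
\]
The two correction terms in \eqref{m5} are bilinear in $M-I$ and $\nabla v$. By \eqref{module}, their $Y_0$ norms are $O(K^{-8}/t^*)$. Now $\nabla v'$ is obtained from $\curl v'$ and $\diver v'$ by bounded multipliers, and the contribution of $\omega'$ to $\partial_1v_2'$ is exactly $R\omega'$. Therefore
\[
t^*\|\nabla v'\|_{Y_0}\lesssim K^{-5},\qquad t^*\|\partial_1v_2'\|_{Y_0}\lesssim K^{-8}.
\]
Finally, \eqref{m2}, \eqref{lin2} and \eqref{src} give $\|\nabla\tilde b'\|_{Y_0}\lesssim K^3$.

\medskip
\noindent{\bf Step 2. The oscillation.}
Put $y(t)=\nn{W'}1+\nn{Z'}1$. By \eqref{prod} and \eqref{layer1}, the coupling terms in \eqref{m3}--\eqref{m4} satisfy
\[
\nn{\sigma\PP(Z'e_2)}1+\nn{\sigma^{-1}W'\cdot\nabla\rho_*}1\leq\Big(1+\frac CK\Big)\sigma y=\Big(\sigma+\frac C{t^*}\Big)y .
\]
The coupling is thus a bounded operator, and the linear system has a unique solution in $Y_1$ by Duhamel iteration. We apply \eqref{lin} with $c=\sigma$ to both equations and add the results. The term $\sigma\int_0^ty$ cancels, and only $\frac C{t^*}\int_0^ty$ remains on the right. Gronwall's inequality and \eqref{src} give
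\[
\|W'\|_{Y_1}+\|Z'\|_{Y_1}\lesssim1 .
\]

\medskip
\noindent{\bf Step 3. Contraction.}
Steps 1 and 2 prove $|\!|\!|\Phi(\cU)|\!|\!|\lesssim K^{-1}$. All the estimates hold equally for complex-valued $\cU$. Each source is a bounded polynomial expression in $\cU$, or a uniformly convergent series of such expressions. So $\Phi$ is holomorphic on the open unit ball. By Cauchy's estimate, its Lipschitz constant on the ball of radius $\frac12$ is $O(K^{-1})$. For large $K$ it is a contraction of that ball. Since it preserves real-valued functions, its fixed point is real.
\end{proof}

\subsection{Growth of the Oscillation}\label{sec33}

We now show that the upper bound on $(W,Z)$ is attained near the centre of the layer. We write $\cO(x^*,r)$ for the ball of centre $x^*$ and radius $r$.

\begin{prop}\label{prop-growth}
Let $\nu=0$, and let $K\geq K_0(U^\circ,x^*)$. The solution of \eqref{bous} with datum \eqref{data} is smooth on $[0,t^*]$. With $h=\pi/\lambda$, it satisfies
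\begin{align}\label{lower}
S_h\big(f;\cO(x^*,K^{-1}),t^*\big)\geq K^{-15}\ell^3\qquad\text{for }f=u_2\text{ and for }f=\rho .
\end{align}
\end{prop}

\begin{proof}
Smoothness follows from Proposition \ref{prop-fix} and Lemma \ref{lem-lift}. The fixed point satisfies $\|W\|_{Y_1}+\|Z\|_{Y_1}\lesssim1$.

\medskip
\noindent{\bf Step 1. The profiles.}
For $n\neq0$, the symbol of $Z\mapsto\QQ(Ze_2)$ has size at most $2|k|/\lambda$. Indeed, it is at most $1$, and $|k+\lambda ne_1|\geq\lambda/2$ when $|k|\leq\lambda/2$. By \eqref{lam-large},
\[
\int\sigma\|\QQ(Ze_2)\|_{L^\infty}\lesssim\frac K{\lambda r_2}\leq K^{-2}.
\]
Evaluate \eqref{m3}--\eqref{m4} at $a=0$, where $\nabla\rho_*=-\sigma^2e_2$. Using \eqref{src}, we obtain
\begin{align}\label{ode}
\partial_tW_2+\sigma W_2-\sigma Z=g_1,\qquad
\partial_tZ+\sigma Z-\sigma W_2=g_2,\qquad
\int\|g_i\|_{L^\infty_\vartheta}\lesssim K^{-2}.
\end{align}
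Taking the sum and the difference of these equations gives, at $a=0$,
\[
Z+W_2=\cos\vartheta+O(K^{-2}),\qquad Z-W_2=e^{-2\sigma t}\cos\vartheta+O(K^{-2}).
\]
Let $\delta=r_2/K$. Since $|\nabla W|+|\nabla Z|\lesssim r_2^{-1}$, we conclude that
\begin{align}\label{profile}
W_2=\tfrac12\cos\vartheta+O(K^{-1}),\qquad Z=\tfrac12\cos\vartheta+O(K^{-1}),
\end{align}
for $|a|\leq\delta$ and $t^*-\sigma^{-1}\leq t\leq t^*$. At these times $\epsilon(t)\geq r_2/e$.

\medskip
\noindent{\bf Step 2. Return to physical variables.}
Fix such a time. Let $x=X(t,a)$ with $|a|\leq\delta/2$, and define $a'$ by $X(t,a')=x+he_1$. By \eqref{coef},
\[
a'=a+he_1+O(hK^{-4}).
\]
Hence $|a'|\leq\delta$ and $\lambda a_1'=\lambda a_1+\pi+O(K^{-4})$. The increments of $v$ and $b$ between $a$ and $a'$ are $O(h\sigma^2)$, which is $O(r_2/K)$ by \eqref{lam-large}. It follows from \eqref{ansatz}, \eqref{scale} and \eqref{profile} that
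\begin{align*}
u_2(t,x)-u_2(t,x+he_1)&=\epsilon(t)\big(\cos\lambda a_1+O(K^{-1})\big),\\
\rho(t,x)-\rho(t,x+he_1)&=\sigma\epsilon(t)\big(\cos\lambda a_1+O(K^{-1})\big).
\end{align*}
The mean of $\xi$ is $O(t^*)$ and its gradient is $O(K^{-4})$, so $x\in\cO(0,K^{-1})$. The map $X$ preserves area, and $\lambda\delta\to\infty$. Integration over $|a|\leq\delta/2$ and over the time interval of length $\sigma^{-1}$ gives
\[
S_h\gtrsim r_2\,\delta^2\sigma^{-1}=K^{-14}\ell^3
\]
for both functions. This proves \eqref{lower} for large $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec34}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set
\[
\kappa=\min\Big\{1,\,1-\beta+\frac2p\Big\},\qquad m=\frac{29}\kappa,\qquad N=3m+16,\qquad \ell=K^{-m}.
\]
This choice of $\ell$ satisfies \eqref{range} for large $K$. The Besov embeddings give $B^{3-\kappa}_{1,1}\hookrightarrow B^\beta_{p,q}\cap L^2$. By \eqref{small}, the datum \eqref{data} therefore tends to $U^\circ$ in $\mathcal X^\beta_{p,q}$ as $K\to\infty$.

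Let $(x^j)_{j\ge1}$ be dense in $\T^2$. For each $U^\circ$, each $j$ and each $K\geq K_0(U^\circ,x^j)$, let $\bar U=(\bar u,\bar\rho)$ be the solution of Proposition \ref{prop-growth} with $x^*=x^j$. For any two functions we have
\[
|S_h(f;\cO,t^*)-S_h(\bar f;\cO,t^*)|\leq2\|f-\bar f\|_{L^1((0,t^*)\times\T^2)} .
\]
By Lemma \ref{lem-ws}, the datum $\bar U_0$ thus has an open neighbourhood in $\mathcal X^\beta_{p,q}$ such that every generalized solution on $[0,t^*]$ starting in it satisfies
\begin{align}\label{robust}
S_{\pi/\lambda}\big(f;\cO(x^j,K^{-1}),t^*\big)\geq\tfrac12K^{-3m-15},\qquad f=u_2,\ \rho .
\end{align}
Let $\mathcal G_{j,n}$ be the union of these neighbourhoods over all $U^\circ$ and all $K\geq\max\{n,K_0\}$. It is open. It is dense because its closure contains every $U^\circ$. By Baire's theorem, $\mathcal G=\bigcap_{j,n}\mathcal G_{j,n}$ is a dense $G_\delta$ set.

Now take a datum in $\mathcal G$, a generalized solution on $[0,T]$, and a ball $\cO$. Choose $x^j\in\cO$. There is a sequence $K\to\infty$ along which \eqref{robust} holds, with $t^*<T$ and $\cO(x^j,K^{-1})\subset\cO$. For $h=\pi/\lambda$ we have $|\log h|\geq K/5$, and hence
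\[
|\log h|^NS_h(f;\cO,T)\gtrsim K\longrightarrow\infty .
\]
This proves \eqref{loss}. If $f$ belonged to $L^1(0,T;W^{\varepsilon,1}(\cO))$ with $0<\varepsilon<1$, we would have $S_h(f;\cO',T)=O(h^\varepsilon)$ on a smaller concentric ball $\cO'$. That contradicts \eqref{loss}.
\end{proof}

The only properties of the velocity space used here are completeness, the embedding into $L^2$, and the density of trigonometric polynomials. This justifies Remark \ref{rem-velocity}.

\begin{remark}\label{rem-log}
The last assertion of Theorem \ref{thm1} also holds for $u_0=0$ and generic $\rho_0$ in the closure of the trigonometric polynomials in the space of functions with modulus of continuity $r|\log r|^{19}$. Indeed, take $\ell=\lambda^{-1/i}$ with $i\geq4$ fixed. Lemma \ref{lem-layer} gives
\[
|\rho_*(x)-\rho_*(y)|\lesssim K^{18}\min\{|x-y|,\ell\}.
\]
So the perturbation in \eqref{data} has norm $O(K^{18}|\log\ell|^{-19})=O_i(K^{-1})$. The right-hand side of \eqref{lower} exceeds $2h^{4/i}$ for large $K$. It remains to repeat the proof above and intersect over $i$.
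\end{remark}

\section{The Fully Dissipative Case}\label{sec4}

We use the same datum \eqref{data}, and now allow $0<\nu\leq\lambda^{-2}$. At this viscosity the fingers are damped at a rate $O(1)$, far below their growth rate $\sigma$.

\subsection{Estimates for the Viscous Terms}\label{sec41}

\begin{lemma}\label{lem-visc}
If $|\!|\!|\cU|\!|\!|\leq1$, the remainders \eqref{V} satisfy
\[
t^*\!\int\nn{V_\omega}0\lesssim K^{-8},\qquad
\int\nn{\nabla V_b}0\lesssim1,\qquad
\int\nn{V_W}1+\nn{V_Z}1\lesssim K^{-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{piola},
\[
(\tD-\Delta_D)f=(G-I):D^2f+(\diver G)\cdot Df .
\]
For $j=0,1$, Lemma \ref{lem-prod} gives
\begin{align*}
\nu\nn{(\tD-\Delta_D)f}j\lesssim{}&\nn{G-I}1\,\nu\nn{\Delta_Df}j\\
&+\nu\lambda r_2^{-1}\big(\nn{G-I}1\nn f{j+1}+\nn{G-I}2\nn fj\big).
\end{align*}
Since $\nu\lambda r_2^{-1}\leq1$, we deduce from \eqref{coef} that
\[
\nu\int\nn{(\tD-\Delta_D)f}j\lesssim K^{-4}\|f\|_{Y_j}.
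\]
With $j=1$ this bounds $V_W$ and $V_Z$. With $j=0$ it bounds $V_\omega$, because $t^*\|\omega\|_{Y_0}\lesssim K^{-4}$ by \eqref{module}.

For the remaining term, write
\[
\nabla V_b=\nu\nabla\diver(G\nabla\rho_*)+\nu\nabla\diver\big((G-I)\nabla\tilde b\big).
\]
By \eqref{layer1}, \eqref{module} and \eqref{lam-large},
\[
\int\nn{\nabla V_b}0\lesssim\nu r_2^{-2}t^*\sigma^2+\|(G-I)\nabla\tilde b\|_{Y_0}\lesssim1+K^{-4}K^4 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-visc}
Propositions \ref{prop-fix} and \ref{prop-growth} hold for all $0\leq\nu\leq\lambda^{-2}$.
\end{prop}

\begin{proof}
Lemmas \ref{lem-prod}, \ref{lem-lin}, \ref{lem-lift} and \ref{lem-src} were proved for every such $\nu$. By Lemma \ref{lem-visc}, each remainder in \eqref{V} obeys the bound \eqref{src} of the source to which it is added. The remainders are polynomial in $\cU$. So the proof of Proposition \ref{prop-fix} applies unchanged.

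In the proof of Proposition \ref{prop-growth}, the errors $g_i$ in \eqref{ode} now also contain $V_W$, $V_Z$, $\nu\Delta_DW$ and $\nu\Delta_DZ$. The first two are covered by Lemma \ref{lem-visc}. For the other two, $|k+\lambda ne_1|\lesssim\lambda\,d(k,n)$ and $d^2\lesssim e^d$ give
\[
\nu\|\Delta_Df\|_{L^\infty}\lesssim\nu\lambda^2\nn f0\leq\nn f0 .
\]
Their time integrals are $O(t^*)$. Hence \eqref{ode} still holds, and the rest of the proof is the same.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec42}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $m$, $N$, $\ell$ and the points $x^j$ as in Subsection \ref{sec34}. For each $K$ set $\nu=\lambda^{-2}$, and apply Proposition \ref{prop-visc} and Lemma \ref{lem-ws} with $\bar\nu=\nu$. After shrinking each neighbourhood in the definition of $\mathcal G_{j,n}$, the bound \eqref{robust} also holds for the Leray solutions of viscosity $\lambda^{-2}$ that start in it. The sets $\mathcal G_{j,n}$ remain open and dense.

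Fix a datum in $\mathcal G$, a time $T>0$ and a ball $\cO$, and choose $x^j\in\cO$. We obtain a sequence $K\to\infty$ along which $t^*<T$, $\cO(x^j,2K^{-1})\subset\cO$, and \eqref{robust} holds for $f=u_2^\nu$ and $f=\rho^\nu$. The shift is $h=\pi\sqrt\nu$. The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\[
\tfrac12K^{-3m-15}\leq h\int_0^{t^*}\!\!\int_{\cO(x^j,2K^{-1})}|\partial_1f|
\leq\pi\Big(\nu\int_0^T\!\!\int_\cO|\nabla f|^2\Big)^{1/2}.
\]
Since $|\log\nu|\geq K/3$ and $2N=6m+32$, it follows that
\[
|\log\nu|^{2N}\,\nu\int_0^T\!\!\int_\cO|\nabla f|^2\gtrsim K^2\longrightarrow\infty .\qedhere
\]
\end{proof}

\appendix

\section{Choice of the Density Profile}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-layer}]
Fix an even, nonnegative and nonzero function $\phi\in C_c^\infty((-1,1))$. For $0<\eta\leq1$ put
\[
\Psi_\eta(y)=\sum_{j\in\Z}\phi(\eta j)e^{ijy}.
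\]
This function is real and even. Poisson summation gives
\[
\|\Psi_\eta^{(j)}\|_{L^1(\T)}\lesssim\eta^{-j},\qquad \|\Psi_\eta^{(j)}\|_{L^\infty}\lesssim\eta^{-j-1}.
\]
Define
\[
\rho_*(x)=c_K\Psi_{\ell_1}(x_1)\Psi_{\ell_2}'(x_2),\qquad
c_K=\sigma^2\Big(\sum_{k\in\Z^2}\phi(\ell_1k_1)\phi(\ell_2k_2)k_2^2\Big)^{-1}.
\]
Since $\ell_2\leq\ell_1\leq K^{-2}$, comparison with Riemann sums shows that $c_K\sim\sigma^2\ell_1\ell_2^3$. Therefore $\|\rho_*\|_{L^\infty}\lesssim\sigma^2\ell$ and
\[
\|\rho_*\|_{W^{j,1}}\lesssim c_K\ell_2^{-1-j}\lesssim K^{28}\ell^{3-j}.
\]

The Fourier coefficients of $\partial_2\rho_*$ are $-c_K\phi(\ell_1k_1)\phi(\ell_2k_2)k_2^2$. They are nonpositive, they are $O(\sigma^2\ell_1\ell_2)$, and their sum is $-\sigma^2$. The absolute values of the coefficients of $\partial_1\rho_*$ have sum $O(\sigma^2\ell_2/\ell_1)$, and $\partial_1\rho_*(0)=0$ by evenness. On the spectrum of $\rho_*$ we have $d(k,0)\leq2/K$, so the weight in $\nn\cdot2$ is $1+O(K^{-1})$ there. This proves \eqref{layer1}.

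It remains to prove \eqref{layer2}. For every integer $\mu\neq0$,
\[
\sum_{j\in\Z}\frac{\mu^2}{\mu^2+j^2}\leq1+\pi|\mu|\lesssim|\mu| .
\]
Consequently, for each $k\in\Z^2$,
\begin{align*}
\sum_{k'\neq-k}\frac{(k_1+k_1')^2}{|k+k'|^2}\,\big|\widehat{\partial_2\rho_*}(k')\big|
&\lesssim\sigma^2\ell_1\ell_2\sum_{|k_1'|\leq1/\ell_1}|k_1+k_1'|\\
&\lesssim\sigma^2\ell_2\big(|k_1|+\ell_1^{-1}\big)
\leq\sigma^2\frac{\ell_2}{r_1}\big(1+d(k,0)\big).
\end{align*}
Multiply by $e^{(2-t/t^*)d(k,0)}|\widehat g(k)|$ and sum over $k$. The exponential weight is submultiplicative and is bounded on the spectrum of $\rho_*$. Since $\ell_2/r_1=K^{-9}$, we obtain \eqref{layer2}.
\end{proof}

\end{document}
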